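# What do Lyapunov modes know about the equation of state?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the long-wave equation of the Lyapunov modes of a hard-ball fluid without kinetic approximations. The coupling between the longitudinal and momentum modes is given exactly by the pressure. This yields two-sided bounds on their phase velocity and a lower bound on the transverse exponent. For a periodically repeated fluid we prove that the modes exist, give a variational formula for the remaining coefficients, and obtain linear laws for the smallest global exponents.

## I. Introduction

Is the chaos of a fluid tied to its thermodynamics? A natural place to look is the center of the Lyapunov spectrum, where the perturbation vectors of hard disks form waves. The transverse (T) modes do not propagate and have exponents $\pm c_Tk$. The longitudinal (L) and momentum (P) modes form pairs with exponents $\pm c_Lk$ and travel with a phase velocity $v$ [2,3]. In their review [1], Bosetti and Posch name the connection of these modes with hydrodynamic properties as an open problem. They report no apparent relation between $v$ and the sound velocity $c_s$ beyond a rough numerical ratio.

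Several theories have been proposed. Eckmann and Gat obtained modes in a random-matrix model [4]. McNamara and Mareschal [5], and de Wijn and van Beijeren [6], used generalized Enskog equations. Reference [6] is closest to the present work. It finds the algebraic form of the dispersion relation derived below, but it rests on a Stosszahlansatz and misses $c_L$ by 30% even at low density. Chung, Truant and Morriss related $v$ approximately to the collision frequency [7]. Taniguchi and Morriss found numerically that the modes oscillate with twice the period of the momentum autocorrelation function [8].

Here we work with the exact tangent dynamics in $d\ge2$ dimensions. The $d+1$ mode amplitudes $\psi$ turn out to obey

$$\Big(\frac{d}{ds}+iE\Big)^2\psi=S\psi,\qquad s=kt,\tag{1}$$

with a Hermitian matrix $S\ge0$. The only nonzero elements of $E$ are $E_{LP}=E_{PL}=b$, where

$$b=\frac{P}{\rho\sqrt{dT}}=\sqrt{\frac{c_s^2-c_{\rm iso}^2}{2}}.\tag{2}$$

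Here $P$, $\rho$ and $T$ are the pressure, density and temperature, and the particle mass and $k_B$ are unity. The second form holds in the thermodynamic limit, with $c_{\rm iso}^2=(\partial P/\partial\rho)_T$. It follows from $c_s^2=c_{\rm iso}^2+T(\partial P/\partial T)_\rho^2/(\rho^2c_V)$, since $P\propto T$ and $c_V=d/2$. For modes of the observed type we deduce

$$c_T^2\ge\frac{P}{2\rho},\qquad b^2-\Big(\sqrt{b^2+c_L^2}-b\Big)^2\le v^2\le b^2 .\tag{3}$$

No expansion in the density is involved.

Section II collects the properties of the tangent dynamics that we need. In Sec. III we show that modes in large boxes must satisfy Eqs. (1)–(3). In Sec. IV we prove that the modes exist in a periodically repeated fluid, and we determine $S$. Section V treats the global exponents of that system. In Sec. VI we compare with published data and state what remains open.

## II. Perturbation vectors of hard balls

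### A. Collision map and zero modes

Consider $N\ge2$ balls of diameter $\sigma$ in a periodic cube of side $\ell>6\sigma$, with $\sum p_i=0$ and $\sum|p_i|^2=dNT$. The null set of singular trajectories is discarded.

At a collision of $i$ and $j$, let $n=(q_i-q_j)/\sigma$, let $w=p_i-p_j$ be the incoming relative velocity, and put $g=-n\cdot w$. A displacement $\delta q$, with $\zeta=\delta q_i-\delta q_j$, changes the normal by $\delta n$, where

$$J\,\delta q\equiv\sqrt{\sigma g}\;\delta n=\sqrt{\frac g\sigma}\Big(\zeta-\frac{n\cdot\zeta}{n\cdot w}\,w\Big).\tag{4}$$

The bracket has the same value for the outgoing $\zeta$ and $w$.

Let $R$ be the orthogonal map that exchanges the normal components of $i$ and $j$. Differentiating $w^+=w-2(n\cdot w)n$ gives $\delta p^+=R(\delta p^-+J^\dagger\sqrt{\sigma g}\,\delta n)$ for any $\delta n\perp n$. The collision map is therefore

$$\delta q^+=R\,\delta q^-,\qquad \delta p^+=R(\delta p^-+J^\dagger J\,\delta q^-).\tag{5}$$

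We have $\|J\|^2=2|w|^2/(\sigma g)$, and the collision rate carries a factor $g$. Hence the sum of $\|J\|^2$ over a unit time has a finite equilibrium mean.

There are $m=d+1$ orthonormal zero modes of position,

$$z_\alpha=(e_\alpha,\dots,e_\alpha)/\sqrt N\quad(1\le\alpha\le d),\qquad z_P=p/\sqrt{dNT}.$$

They form the columns of a matrix $Z$, which is constant in flight and obeys $Z^+=RZ^-$ and $JZ=0$. The wave vector is $ke_1$, so $z_L=z_1$ is longitudinal. We write $Q_T$ for the projector onto the transverse amplitudes $\alpha=2,\dots,d$.

### B. Contact coordinates

A phase $e^{ikq_{i1}}$ differs for two colliding balls. The following construction removes this difficulty.

**Lemma 1.** *There are coordinates $x_i(q)$ with $|x_i-q_{i1}|\le2\sigma$ that coincide for touching balls. They are locally Lipschitz in time, and $V_i=\dot x_i$ has a finite mean square in equilibrium.*

*Proof.* In the periodically repeated configuration, let the $r$-cluster of $i$ consist of the balls joined to $i$ by a chain of gaps $\le r$. Let $r_i$ be the smallest $r$ for which it has at least four members, capped at $\sigma$. Define $x_i$ as the first coordinate of the cluster centroid, averaged over $0<r<r_i$.

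These clusters have at most three members, which gives the bound $2\sigma$. Touching balls have identical clusters. As a function of $r$ the centroid jumps at most twice. The jump points and $r_i$ move no faster than the gaps do. Hence $|V_i|$ is at most a constant times $\sigma/r_i$ times the largest speed within $6\sigma$ of ball $i$.

Finally, $r_i<r$ requires three gaps below $r$ linking four distinct balls. This has probability $O(r^3)$, so $r_i^{-2}$ is integrable. ∎

The estimate is uniform in $N$ if the four-particle density stays bounded. We write $V$ for the diagonal matrix that multiplies the components of ball $i$ by $V_i$.

Let $a_i$ be constant in flight, with $a_i+a_j$ conserved in collisions. Differentiating $\sum(x_i-q_{i1})a_i$ gives

$$\int\sum_iV_ia_i\,dt=\int\sum_ip_{i1}a_i\,dt+\sum_c\sigma n_1\Delta a_i+\Big[\sum_i(x_i-q_{i1})a_i\Big],\tag{6}$$

where $c$ labels the collisions. Apart from the boundary term, the right-hand side is the usual kinetic plus collisional current of $a$. In equilibrium the currents of mass and energy vanish, and the total momentum current is $P\ell^d$ times the unit tensor. Thus *the time average of $Z^\dagger VZ$ is the matrix $E$.*

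Now put $\eta_i=e^{-ikx_i}\delta q_i$ and $\omega_i=e^{-ikx_i}\delta p_i$. The collision map (5) is unchanged, and in flight

$$\dot\eta=\omega-ikV\eta,\qquad\dot\omega=-ikV\omega.\tag{7}$$

If $k$ is a multiple of $2\pi/\ell$, this is merely a change of variables. For other $k$ it describes Bloch perturbations of the periodically repeated fluid. For example, $k=2\pi/(j\ell)$ gives ordinary perturbations of a box made of $j$ copies of the cell.

### C. Balanced fields

A *field* $F=(y,f)$ consists of a vector $y(t)\in\mathbb C^{dN}$ and of a vector $f_c\perp n$ at each collision. We use the density

$$F^\dagger\tilde F=y^\dagger\tilde y+\sum_cf_c^\dagger\tilde f_c\,\delta(t-t_c).$$

A function $\eta(t)$ is *admissible* if it has a square-integrable derivative in flight and $\eta^+=R\eta^-$ at collisions. For such functions, and $k>0$, define

$$\nabla\eta=(\dot\eta,J\eta),\qquad D\eta=k^{-1}(\dot\eta+ikV\eta,\;J\eta).$$

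A prime denotes $d/ds$. Every solution of Eqs. (5) and (7) satisfies

$$(|\eta|^2)'=2\,{\rm Re}\,\eta^\dagger\omega/k,\qquad(\eta^\dagger\omega/k)'=|D\eta|^2 .\tag{8}$$

In particular, $|\eta|^2$ is convex in time.

We call $F$ *balanced* if $y$ is constant in flight and $y^+=R(y^-+J^\dagger f)$ at collisions. Then $F^\dagger\nabla\eta=d(y^\dagger\eta)/dt$ for every admissible $\eta$, so

$$F^\dagger D\eta=(y^\dagger\eta)'+i\,y^\dagger V\eta.\tag{9}$$

The fields $(z_a,0)$ are balanced. Further examples come from the rotational covariance of the collision law, which holds even though the box has no such symmetry. With $\Omega_\alpha=e_\alpha e_1^\dagger-e_1e_\alpha^\dagger$ and $\alpha\ge2$, they are

$$F_\alpha=(y_\alpha,f_\alpha)=N^{-1/2}\big(\Omega_\alpha p,\ \sqrt{\sigma g}\,\Omega_\alpha n\big).$$

One has $y_\alpha^\dagger Z=0$. The density $NF_\alpha^\dagger F_\beta$ is the total momentum current contracted with $\Omega_\alpha^\dagger\Omega_\beta$. Together with Eq. (6), this gives the equilibrium averages

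$$\langle F_\alpha^\dagger F_\beta\rangle=\frac{2P}\rho\delta_{\alpha\beta},\qquad\langle y_\alpha^\dagger Vz_a\rangle=\frac P\rho\delta_{\alpha a}.\tag{10}$$

## III. Lyapunov modes in large boxes

We begin with the setting of the simulations. Take a sequence of boxes with $N\to\infty$ at fixed $\rho$ and $T$, with allowed wave numbers $k\to0$. In each box take a trajectory segment $0\le s\le1$. We assume:

**(i) Equilibrium.** On every subinterval the time-averaged pressure tensor tends to $P$ times the unit tensor, and the energy current per particle tends to zero. The integral $\int_0^1\|VZ\|^2ds$ stays bounded (compare Lemma 1).

**(ii) Modes.** There is an $m\times m$ matrix $G$, whose eigenvalues have positive real parts, such that for every $a\in\mathbb C^m$ the tangent dynamics has solutions with

$$\int_0^1|\eta-Z\psi|^2ds\to0,\qquad\psi=e^{sG}a.$$

Assumption (ii) expresses the observation that growing covariant modes are sinusoidal modulations of the zero modes, with rates proportional to $k$. Nothing is assumed about $\delta p$.

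**Theorem 1.** *Under (i) and (ii), the matrix $M=G+iE$ is Hermitian, and $\psi$ solves Eq. (1) with*

$$S=M^2+i[E,M]\ \ge\ \frac P{2\rho}\,Q_T .$$

*Proof.* Let $\theta\ge0$ be smooth and supported in $(0,1)$. By Eq. (8),

$$\int\theta|D\eta|^2ds=\tfrac12\int\theta''|\eta|^2ds,$$

which is bounded. Thus $\omega/k$ is locally bounded in $L^2$.

By (i), (ii) and the Schwarz inequality, $\eta$ may be replaced by $Z\psi$ on the right of Eq. (9). Applying that equation to $(z_a,0)$ and $F_\alpha$ gives the weak limits

$$Z^\dagger\omega/k\rightharpoonup\psi'+iE\psi=M\psi,\qquad F_\alpha^\dagger D\eta\rightharpoonup i(P/\rho)\psi_\alpha .$$

Hence $\eta^\dagger\omega/k\rightharpoonup\psi^\dagger M\psi$, and Eq. (8) yields

$$|D\eta|^2\rightharpoonup\psi^\dagger(G^\dagger M+MG)\psi .$$

This is real for every $a$. The anti-Hermitian part $X$ of $M$ therefore satisfies $G^\dagger X+XG=0$. Since $G$ and $-G^\dagger$ have no common eigenvalue, $X=0$.

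Equation (1) now follows by differentiating $\psi'+iE\psi=M\psi$. Moreover, $G^\dagger M+MG=M^2+S$. Expanding the square below and using Eq. (10), we find

$$0\le\int\theta\,\Big|D\eta-(ZM\psi,0)-\frac i2\sum_{\alpha\ge2}\psi_\alpha F_\alpha\Big|^2ds\ \to\ \int\theta\,\psi^\dagger\Big(S-\frac P{2\rho}Q_T\Big)\psi\,ds.$$

Since $\theta$ and $a$ are arbitrary, the bound on $S$ follows. ∎

Suppose, as observed, that $G$ splits into a T block and an LP block, the latter with eigenvalues $c_L\pm iv$. On the T block $E=0$, so $G=M$ is Hermitian. Transverse modes therefore cannot propagate, and $c_T^2\ge P/(2\rho)$.

On the LP block, write $E=b\tau_1$ and $M=c_L+\beta\cdot\tau$ with the Pauli matrices $\tau$ and a real vector $\beta$. The eigenvalues of $G$ are $c_L\pm(|\beta|^2-b^2-2ib\beta_1)^{1/2}$. It follows that $\beta_1=0$ and $v^2=b^2-|\beta|^2$. Then

$$S=c_L^2+|\beta|^2+2(c_L\beta-b\,e_1\times\beta)\cdot\tau,$$

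with eigenvalues $\big(\sqrt{b^2+c_L^2}\pm|\beta|\big)^2-b^2$. Since $S\ge0$ and $|\beta|\le b$, we get $|\beta|\le\sqrt{b^2+c_L^2}-b$. This proves Eq. (3).

## IV. Lyapunov modes in periodic fluids

We now dispense with assumption (ii). We fix a cell, with any $N$, and let the Bloch wave number tend to zero. Brackets denote microcanonical averages. As in Ref. [1], we use the following property.

**(H)** The flow is ergodic modulo translations, and no Lyapunov exponent vanishes on the invariant subspace $Z^\dagger\delta q=Z^\dagger\delta p=0$.

For hard balls on a torus whose configuration space has a connected interior, (H) is a theorem of Simányi [9].

### A. The coefficients

We adapt the method of correctors from homogenization theory [10]. The stationary fields with $\langle|F|^2\rangle<\infty$ form a Hilbert space. Let $\Pi$ be the orthogonal projector onto the closed subspace of balanced fields, and define

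$$A_{ab}=\big\langle[\Pi(Vz_a,0)]^\dagger\,\Pi(Vz_b,0)\big\rangle,\qquad S=A-E^2.\tag{11}$$

**Lemma 2.** *The kernel of $\Pi$ is the closure of the square-integrable fields $\nabla\chi$ with $\chi$ bounded, stationary and admissible. Consequently,*

$$A_{aa}=\inf_\chi\big\langle|(Vz_a,0)+\nabla\chi|^2\big\rangle.\tag{12}$$

*Proof.* If $F$ is balanced, $F^\dagger\nabla\chi$ is the derivative of an integrable stationary function and has mean zero.

Conversely, let $F$ be orthogonal to all $\nabla\chi$. Let $O_\Gamma(t)$ be the product of the reflections $R$ between times $0$ and $t$ along the trajectory of the phase point $\Gamma$. Take a bounded function $u(\Gamma)$ and a smooth, compactly supported vector function $\varphi(t)$. Put

$$\eta_\Gamma=u(\Gamma)O_\Gamma\varphi,\qquad\chi(\Gamma)=\int\eta_{\Gamma(-t)}(t)\,dt.$$

Then $\chi$ is admissible, both $\chi$ and $\dot\chi$ are bounded, and $J\chi$ is square integrable by Sec. II A. Stationarity gives

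$$0=\langle F^\dagger\nabla\chi\rangle=\Big\langle u\int F^\dagger\nabla(O_\Gamma\varphi)\,dt\Big\rangle .$$

The inner integral thus vanishes almost surely for a countable dense set of $\varphi$. This is the weak form of the balance conditions. ∎

The symmetries of the cube make $A$ diagonal, with equal transverse elements. We write its elements as $a_L^2,\,c_T^2,\dots,c_T^2,\,a_P^2$. Bessel's inequality for the fields $(z_a,0)$ and $F_\alpha$ gives $a_L,a_P\ge b$ and $c_T^2\ge P/(2\rho)$.

Solutions of Eq. (1) proportional to $e^{\Lambda s}$ have either $\Lambda=\pm c_T$ or

$$(\Lambda^2-a_L^2)(\Lambda^2-a_P^2)+4b^2\Lambda^2=0.$$

The roots of the quartic are $\pm c_L\pm iv$, with

$$c_L^2=\tfrac14(a_L+a_P)^2-b^2,\qquad v^2=b^2-\tfrac14(a_L-a_P)^2.\tag{13}$$

If $v^2<0$, all four roots are real. In either case none lies on the imaginary axis once $c_L>0$.

A simple geometric condition guarantees $c_L>0$. Suppose that $N-2$ balls can be placed so as to leave a free lane along $e_1$. With positive probability the other two balls then collide twice in succession, through images that differ by $\ell e_1$. Between these collisions their relative velocity $w$ is almost surely not parallel to $e_1$.

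Choose $e\perp w$ with $e\cdot e_1\ne0$. By Eq. (4), every field $(y,f)=\nabla\chi$ satisfies

$$\int e\cdot(y_i-y_j)\,dt=\Big[\sqrt{\sigma/g}\;e\cdot f\Big]$$

between the two collisions. By Lemma 2 this extends to the kernel of $\Pi$. If $a_L=b$, that kernel contains $(Vz_L-bz_P,0)$. For this field the left side is $\pm\ell\,e\cdot e_1/\sqrt N$, while the right side is zero. Therefore $a_L>b$, and $c_L>0$.

### B. Stable and unstable subspaces

We recall the standard construction of these subspaces [11] in variational form. For later use we add a term $\gamma^2\eta$ to $\dot\omega$ in Eq. (7), with $\gamma\ge0$. The physical case is $\gamma=0$. The resulting dynamics is the Euler–Lagrange equation of

$$W(\eta)=\int\big(|\dot\eta+ikV\eta|^2+\gamma^2|\eta|^2\big)dt+\sum_c|J\eta|^2.$$

Given $\eta(0)$, let $\eta(0)^\dagger B_-\eta(0)$ be the minimum of $W$ over admissible functions on $t\ge0$. Define $B_+$ likewise for $t\le0$. Dropping the collision terms gives a lower bound, and a trial function decaying linearly in unit time gives an upper bound:

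$$\gamma\le B_\pm\le1+\gamma^2+\sum_{|t_c|<1}\|J\|^2.\tag{14}$$

Hence $B_\pm$ are integrable. The minimizers are unique and satisfy $\omega=\pm B_\pm\eta$ at all times. Therefore

$$\dot B_\pm=\pm(\gamma^2-B_\pm^2)-ik[V,B_\pm]\tag{15}$$

in flight, and $B_\pm\to R(B_\pm\pm J^\dagger J)R$ at collisions.

On the stable subspace $\omega=-B_-\eta$ the norm $|\eta|$ does not increase. For $\gamma=0$ we denote the propagator of $\eta$ on this subspace by $U_k(t)$; it is a contraction. By the convexity of $|\eta|^2$, a solution bounded for $t\ge0$ is determined by $\eta(0)$ and thus lies in the stable subspace.

Both subspaces are Lagrangian for the conserved form $\eta^\dagger\tilde\omega-\omega^\dagger\tilde\eta$. The global exponents therefore come in pairs $\pm\lambda_j$, and the stable subspace carries the $-\lambda_j$. We count from the center, $0\le\lambda_1\le\dots\le\lambda_{dN}$. Liouville's formula gives

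$$h(\gamma,k)\equiv\sum_j\lambda_j=\langle{\rm tr}B_+\rangle=\langle{\rm tr}B_-\rangle.$$

The same construction applies to the macroscopic action

$$W_r(\psi)=\int\big(|\psi'+iE\psi|^2+\psi^\dagger(S+r^2)\psi\big)ds.$$

It gives constant matrices $M_\pm^r\ge r$ with

$$(M^r_\pm)^2\pm i[E,M^r_\pm]=S+r^2.\tag{16}$$

The forward minimizer of $W_0$ is $e^{-sG_-}a$, where $G_-=M_-^0+iE$. It solves Eq. (1), and $G_-$ has the eigenvalues $c_T$ ($d-1$ times) and $c_L\pm iv$.

### C. The long-wave limit

**Theorem 2.** *Under (H), for almost every trajectory and every $s>0$,*

$$\lim_{k\to0}\big\|U_k(s/k)-Z(s/k)\,e^{-sG_-}Z(0)^\dagger\big\|=0.$$

Thus exactly $d+1$ directions of the stable subspace survive on the time scale $1/k$. They are the T and LP modes, and they obey Eqs. (1) and (11). Time reversal gives the corresponding statement for the unstable subspace.

*Proof.* We use the ergodic theorem in the form $\int\theta(s)u(s/k)\,ds\to\langle u\rangle\int\theta\,ds$, valid almost surely for an integrable stationary density $u$.

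*Step 1: trial functions.* Put $\gamma=rk$ and fix $\varepsilon>0$. The minimizers of $W_r$ with $\psi(0)=a$ are bounded, so they can be cut off at large $|s|$ at arbitrarily small cost. For such a cut-off $\psi$, take $\eta=(Z+ik\chi)\psi(kt)$, where the columns of $\chi$ are as in Lemma 2. Then

$$D\eta=(Z\psi',0)+i\big[(VZ,0)+\nabla\chi\big]\psi+k\,(i\chi\psi'-V\chi\psi,\,0).$$

By Lemma 2, the square bracket can be made arbitrarily close to $\Pi(VZ,0)$. Also,

$$\big\langle|(Z\psi',0)+i\Pi(VZ,0)\psi|^2\big\rangle=|\psi'+iE\psi|^2+\psi^\dagger S\psi.\tag{17}$$

Since $W/k=\int(|D\eta|^2+r^2|\eta|^2)ds$, we obtain, almost surely and for all small $k$,

$$Y_k^\dagger B_\pm Y_k\le k\,(M_\pm^r+\varepsilon),\qquad Y_k=Z(0)+ik\chi(0).\tag{18}$$

Now set $r=0$ and let $\varepsilon\to0$ slowly with $k$. This provides stable solutions $\eta_k$ with

$$\eta_k(0)\to Z(0)a,\qquad\limsup\int_0^\infty|D\eta_k|^2ds\le a^\dagger M_-^0a.\tag{19}$$

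*Step 2: compactness.* In flight, $\eta_k'=\omega_k/k-iV\eta_k$ is locally bounded in $L^2(ds)$. The functions $\psi_k=Z^\dagger\eta_k$ and $|\eta_k-Z\psi_k|$ do not jump at collisions, so they are equicontinuous in $s$.

Let $B_0$ be $B_-$ at $\gamma=k=0$. A vector in its kernel generates a solution with $\omega=0$ and constant norm. By (H), the kernel is the range of $Z$. Hence $B_0\ge\delta(1-ZZ^\dagger)$ on a set of positive measure, for some $\delta>0$. For small $k$ this set is visited in any given interval of $s$.

Starting at time $t$, cut off $\eta_k$ linearly over a time $1/k$ and use it as a trial function for $B_0$. This gives $\eta_k^\dagger B_0\eta_k=O(k)$, uniformly for bounded $s$. With equicontinuity it follows that $\eta_k-Z\psi_k\to0$ locally uniformly. Along a subsequence, $\psi_k\to\psi$, where $\psi(0)=a$ and $\psi'$ is locally square integrable.

*Step 3: lower bound.* For a stationary balanced field $F$, Eq. (9) now gives

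$$F^\dagger D\eta_k\rightharpoonup\langle F^\dagger(Z\psi'+iVZ\psi,0)\rangle .$$

Let $F_j$ be an orthonormal basis of the span of the fields $(z_a,0)$ and $\Pi(Vz_a,0)$. Expand $\int|D\eta_k-\sum_j\theta_jF_j|^2ds\ge0$, let $k\to0$, and optimize over the test functions $\theta_j(s)$. By Eq. (17),

$$\liminf\int_0^\infty|D\eta_k|^2ds\ge W_0(\psi).$$

Comparison with Eq. (19) shows that $\psi$ is the unique minimizer $e^{-sG_-}a$. Since $U_k$ is a contraction, the theorem holds on the range of $Z(0)$.

*Step 4: the remaining directions.* For fixed $t$ we have $U_k(t)\to U_0(t)$. Indeed, the initial momenta are bounded by Eq. (14), and every limit is a bounded solution for $k=0$.

Suppose $Z^\dagger\eta(0)=0$. For $k=0$ the function $Z^\dagger\eta$ is linear in $t$ and bounded, so it vanishes. By (H), $U_0(t)\eta(0)\to0$ as $t\to\infty$. Since $|U_k(s/k)\eta(0)|\le|U_k(t)\eta(0)|$ for small $k$, we conclude that $U_k(s/k)\eta(0)\to0$. ∎

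## V. Global exponents

Theorem 2 concerns times of order $1/k$, whereas global exponents require $t\to\infty$ first. These limits cannot simply be exchanged, because (H) provides no uniform hyperbolicity. Let $c_1\le\dots\le c_m$ be the real parts of the eigenvalues of $G_-$, and put

$$C=\sum_jc_j={\rm tr}M_-^0=(d-1)c_T+2c_L .$$

**Theorem 3.** *Under (H), as $k\downarrow0$, we have $\lambda_{m+1}(k)/k\to\infty$ and*

$$\liminf\frac{\lambda_1+\dots+\lambda_j}k\ge c_1+\dots+c_j\qquad(j\le m).\tag{20}$$

*For $j=m$ equality holds in the logarithmic mean:*

$$\lim_{y\downarrow0}\frac1{\ln(1/y)}\int_y^1\Big|\frac{\lambda_1+\dots+\lambda_m}k-C\Big|\frac{dk}k=0.\tag{21}$$

If $c_L>0$, exactly $d+1$ positive exponents thus lie between two positive multiples of $k$, outside a set of wave numbers of zero logarithmic density.

*Proof. Step 1: lower bounds.* Subadditivity gives

$$-(\lambda_1+\dots+\lambda_j)\le t^{-1}\langle\ln\|\wedge^jU_k(t)\|\rangle .$$

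The logarithm is nonpositive. Put $t=s/k$, apply Theorem 2 and Fatou's lemma, and let $s\to\infty$. This gives Eq. (20). For $j=m+1$ the exterior power tends to zero, which proves the claim about $\lambda_{m+1}$.

*Step 2: the sum of all positive exponents.* We show that

$$h(0,k)\le h(0,0)+Ck+o(k).\tag{22}$$

The argument uses Riccati identities of the type found in the theory of random Schrödinger operators [12].

The matrix $\Sigma=B_+(\gamma,k)+B_-(0,k)\ge\gamma>0$ is only conjugated by $R$ at collisions. By Eq. (15),

$$\frac d{dt}\ln\det\Sigma=\gamma^2{\rm tr}\,\Sigma^{-1}-{\rm tr}B_++{\rm tr}B_- .$$

Averaging gives

$$h(\gamma,k)-h(0,k)=\gamma^2\langle{\rm tr}\,\Sigma^{-1}\rangle.\tag{23}$$

For $k=0$ we have $\Sigma\ge\gamma+B_0$, and $B_0$ has an $m$-dimensional kernel. By dominated convergence,

$$h(\gamma,0)-h(0,0)\le m\gamma+o(\gamma).\tag{24}$$

For $\gamma=rk$ we use $\Sigma^{-1}\ge Y_k(Y_k^\dagger\Sigma Y_k)^{-1}Y_k^\dagger$. The algebra behind Eq. (23), applied to Eq. (16), gives

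$$r^2\,{\rm tr}(M_+^r+M_-^0)^{-1}={\rm tr}M_+^r-C\ge mr-C.$$

Equation (18) and Fatou's lemma therefore yield, for fixed $r$,

$$h(rk,k)-h(0,k)\ge(mr-C)k-o(k).\tag{25}$$

Finally, we compare $k$ with $0$ at the same $\gamma$. Put

$$B=B_-(\gamma,0),\qquad\Delta=B_-(\gamma,k)-B,\qquad K=[B_+(\gamma,0)+B]^{-1}\le\frac1{2\gamma}.$$

Equation (15) gives $\dot K=1-BK-KB$. Also ${\rm tr}\,K[V,B]=0$, because $K$, $V$ and $B$ are real and symmetric. The function ${\rm tr}\,K\Delta$ does not jump at collisions, and

$$\frac d{dt}{\rm tr}\,K\Delta={\rm tr}\,\Delta+{\rm tr}\,K\big[(\Delta+ikV)^\dagger(\Delta+ikV)-k^2V^2\big].$$

Dropping the nonnegative term and averaging, we find

$$h(\gamma,k)-h(\gamma,0)\le\frac{k^2\langle{\rm tr}V^2\rangle}{2\gamma}.\tag{26}$$

With $\gamma=rk$, Eqs. (24)–(26) give

$$h(0,k)-h(0,0)\le\Big(C+\frac{\langle{\rm tr}V^2\rangle}{2r}\Big)k+o(k).$$

Since $r$ is arbitrary, Eq. (22) follows.

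*Step 3: the large exponents.* It remains to show that the sum of the large exponents does not drop by an amount of order $k$. We use subharmonicity, an idea due to Herman and to Craig and Simon [13].

For complex $k$, let $\Phi(k)+h(0,0)$ be the sum of the $dN-m$ largest exponents of Eqs. (5) and (7). The full propagator $\mathcal U_k(t)$ is entire in $k$. This sum is the decreasing limit, along $t=2^j$, of

$$t^{-1}\langle\ln\|\wedge^{dN-m}\mathcal U_k(t)\|\rangle.$$

Hence $\Phi$ is subharmonic, with $\Phi(0)=0$.

The propagator of a flight of duration $t$ has norm at most $(1+t)\exp\big(|{\rm Im}\,k|\int\|V\|dt\big)$. Therefore $\Phi\le{\rm const}+\kappa|{\rm Im}\,k|$, with $\kappa=dN\langle\|V\|\rangle$. On the real axis $\Phi$ is even, by complex conjugation, and Eqs. (20) and (22) give

$$\Phi(k)=h(0,k)-h(0,0)-\sum_{j\le m}\lambda_j\le o(|k|).\tag{27}$$

In each half plane, $\Phi-\kappa|{\rm Im}\,k|$ is subharmonic and bounded above. It thus lies below the Poisson integral of its boundary values. Inserting this bound into the mean-value inequality on the circle $|k|=y$, we obtain

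$$0=\Phi(0)\le\kappa y+\int_{-\infty}^\infty\Phi(k)\,w_y(k)\,dk,\qquad w_y(k)=\frac1{\pi^2k}\ln\Big|\frac{k+y}{k-y}\Big|.$$

The weight is positive. It satisfies $w_y\ge2y/(\pi k)^2$ for $|k|>y$, $w_y=O(y/k^2)$ for $|k|>2y$, and $\int_0^{2y}kw_y\,dk=O(y)$.

By Eq. (27), the positive part of $\Phi$ contributes $o(y\ln(1/y))$ to the integral. The inequality forces the same bound on the negative part. Hence

$$\int_y^1|\Phi(k)|\,k^{-2}dk=o\big(\ln(1/y)\big).$$

Equations (20), (22) and (27) give $|\sum_{j\le m}\lambda_j-Ck|\le|\Phi(k)|+o(k)$, and Eq. (21) follows. ∎

## VI. Final remarks

What do the modes know about the equation of state? The L and P modes are coupled by the momentum current, so their coupling constant is fixed by the pressure. When $c_L$ is below $b$, Eq. (3) confines $v$ to within 10% of $b$. For dilute disks $b=c_s/2$.

Published values illustrate the bounds for a dense fluid. For disks with $\sigma=T=1$ and $\rho=0.7$, Forster *et al.* [2] report $c_T=2.48$ and $c_L=3.13$. Henderson's equation of state [14] gives $P/\rho\approx5.12$, so that $b\approx3.62$ and $c_s\approx6.65$. The first bound in Eq. (3) reads $c_T\ge1.6$ and is satisfied. The second gives

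$$3.4\lesssim v\lesssim3.6,$$

slightly more than half the sound velocity. This is consistent with the factor of two in Ref. [8], if the oscillation of the autocorrelation function is identified with sound. It is not consistent with the ratio of about one third quoted in Refs. [1,2]. We have not re-examined those simulations. A joint measurement of $P$, $c_L$ and $v$ would provide a sharp test.

Three questions remain open. First, existence of the modes has been proved for $k\to0$ with a fixed cell of arbitrary size; for $k=2\pi/\ell$ and $N\to\infty$, Theorem 1 assumes it. Second, Theorem 3 determines the slope of the sum of the small global exponents, in the logarithmic mean, but only bounds the individual slopes. Third, we have not shown that $|a_L-a_P|<2b$, which is the condition for the LP modes to propagate. The variational formula (12) offers a way to decide this.
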